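\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\DI}{\mathsf{DI}}
\newcommand{\simi}{\mathit{sim}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\head}[1]{\par\vspace{2mm}\noindent{\bf #1\ }}
\newcommand{\subhead}[1]{\par\smallskip\noindent{\em #1\ }}

\title{Elementary Proofs of Pass Bounds and Perfect Sampling\\
for Similarity Graph Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the estimation and sampling of degree statistics when a similarity
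graph is given only through a stream of its nodes. Zhang~\cite{Zha26} proved
that approximating the diversity index $\DI=\sum_j d_j^{-1}$ in two passes
takes $\Omega(n)$ bits. The same paper constructs perfect samplers for the
weights $d_j^{-1}$, in three passes and $O(\sqrt n\log n)$ words, and for the
weights $d_j^p$, in two passes and $O(n^{1-1/(p+1)}\log n)$ words.

We give short, self-contained proofs of these three theorems with no loss in
the bounds. The lower bound follows from two applications of one maximal
inequality and uses no information theory. The three-pass sampler is a single
round of rejection sampling. The two-pass sampler runs a tournament among
$O(\log n)$ candidates, in which the binomial series and detailed balance take
the place of the Nacu--Peres simulation theorem. We also raise the two-pass
lower bound for inverse-degree sampling from $\Omega(n/\log^2 n)$ to
$\Omega(n)$.
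\end{abstract}

\section{Introduction}
\label{sec:intro}

When stream items can resemble one another without being equal, the natural
substitute for an item's frequency is its total similarity to the stream, that
is, its degree in the \emph{similarity graph}. Degrees are much harder to
access than frequencies. The direct way to learn one is to hold the node in
memory for an entire pass, so the nodes of interest must be chosen before that
pass begins.

Liu and Zhang~\cite{LZ26} introduced several estimation and sampling problems
in this setting and solved them approximately in sublinear space.
Zhang~\cite{Zha26} then showed that their three passes for the diversity index
are necessary, and made both of their samplers perfect. The proofs
in~\cite{Zha26} draw on information theory, Nisan's pseudorandom generator, and
the theorem of Nacu and Peres~\cite{NP05} on the fast simulation of analytic
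functions of an unknown coin bias. Here we obtain the same theorems from
Chernoff--Hoeffding bounds and a few direct calculations.

\head{Model and problems.}
We use the model of~\cite{Zha26}. A known symmetric function $\simi$ assigns a
value in $[0,1]$ to each pair of items, with $\simi(x,x)=1$. The stream
$\sigma_1,\ldots,\sigma_n$ has known length $n\ge2$, may repeat items, and is
read in the same order in every pass. Position $j\in[n]=\{1,\ldots,n\}$ is a
\emph{node}, stored as $(j,\sigma_j)$, and its degree is
\[
d_j=\sum_{i\in[n]}\simi(\sigma_i,\sigma_j)\in[1,n].
\]
We consider three tasks.
\begin{itemize}
\item \emph{Diversity index.} Estimate $\DI=\sum_j d_j^{-1}$. A
$1.1$-approximation is a number in $[0.9\,\DI,\,1.1\,\DI]$.
\item \emph{$L_{\DI}$-sampling.} Draw node $j$ with probability
$d_j^{-1}/\DI$.
\item \emph{$L_{M_p}$-sampling.} For a fixed real $p>0$, draw node $j$ with
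probability $d_j^p/M_p$, where $M_p=\sum_i d_i^p$.
\end{itemize}

\begin{definition}[Perfect sampler]
A sampler is \emph{$\delta$-perfect} if it reports failure with probability at
most $\delta$ and, given that it does not, its output is within total variation
distance $\delta$ of the target distribution.
\end{definition}

Our samplers always output a node, so only the distance needs to be bounded. As
in~\cite{Zha26}, algorithms run on a real RAM with access to randomness, a node
or a number takes $O(1)$ words, and lower bounds count bits.

\head{Our results.}
We reprove the three principal theorems of~\cite{Zha26}, numbered 2.1, 3.4
and~4.6 there.

\head{Result 1: The two-pass lower bound.}
A $1.1$-approximation to $\DI$ in two passes, with success probability $0.51$,
needs $\Omega(n)$ bits (Theorem~\ref{thm:lb}). The earlier proof goes through
two communication problems, three lemmas on entropy and conditional
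independence, and the inequalities of Pinsker and Fano. We condition once on a
memory state and apply the same bound on an expected maximum to each of the two
resulting terms.

\head{Result 2: Perfect $L_{\DI}$-sampling.}
Three passes and $O_c(\sqrt n\log n)$ words suffice for an $n^{-c}$-perfect
sampler (Theorem~\ref{thm:di}). Weighted reservoir sampling makes it
unnecessary to estimate the number of low-degree nodes, to cap the storage, or
to use a pseudorandom generator. The instance behind Result~1 also shows that
two-pass samplers need $\Omega(n)$ bits (Theorem~\ref{thm:di-lb}), which
improves~\cite[Theorem~3.6]{Zha26} by a factor of $\log^2n$.

\head{Result 3: Perfect $L_{M_p}$-sampling.}
For every real $p>0$, two passes and $O_{p,c}(n^{1-1/(p+1)}\log n)$ words
suffice for an $n^{-c}$-perfect sampler (Theorem~\ref{thm:mp}). The earlier
sampler corrects each candidate separately, which is where the Nacu--Peres
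theorem enters. We compare candidates in pairs. The comparison is an explicit
procedure whose correctness is a one-line identity.

\smallskip
The remaining lower bounds in~\cite{Zha26} are deduced there from those
of~\cite{LZ26}, and we do not revisit them.

\head{Related work.}
The proofs borrow from the following sources.

\subhead{Similarity graphs.}
Separating high from low degrees with a random witness set is due
to~\cite{LZ26}. From~\cite{Zha26} we take the idea of encoding a two-step
lookup $X_{Y_Z}$ in a small degree. We also take from it the outline of the
$L_{M_p}$-sampler: mix uniform low-degree samples with weighted high-degree
samples, and remove the bias using nodes set aside in the first pass.

\subhead{Pointer chasing.}
Showing that the next pointer stays nearly uniform is the usual strategy for
pointer-chasing lower bounds~\cite{NW93}, and it is the strategy
of~\cite{Zha26} as well. We carry it out with the finite maximal inequality
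familiar from learning theory~\cite{Mas00}.

\subhead{Sampling with coins of unknown bias.}
For $p=1$, our tournament is Barker's Markov chain~\cite{Bar65} implemented by
the two-coin algorithm of Gon\c{c}alves, {\L}atuszy\'nski and
Roberts~\cite{GLR17}; see also the Bernoulli race of~\cite{DHKN17}. Our
treatment of non-integer $p$ is a variant of the power-series coin for
fractional powers, for which see Mendo~\cite{Men19}. Reversible chains driven
by samples are used in~\cite{MLNW22,YLC26} to draw from integer powers of an
unknown distribution. Our contribution is to observe that pairwise comparisons
suffice for the streaming problem and fit within its space bound.

\head{Roadmap.}
Sections~\ref{sec:lb}, \ref{sec:di} and~\ref{sec:mp} establish Results~1, 2
and~3. Appendix~\ref{sec:prelim} states the standard tools that they use.

\section{A Linear Lower Bound for the Diversity Index in Two Passes}
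\label{sec:lb}

\begin{theorem}
\label{thm:lb}
There is a Boolean similarity function on items of $O(\log n)$ bits for which
the following holds. If a randomized two-pass algorithm outputs a
$1.1$-approximation to $\DI$ with probability at least $0.51$ on each stream of
length $n$, then it uses $\Omega(n)$ bits of memory.
\end{theorem}

Throughout this section, $n\ge100$ and $m=\lfloor n/100\rfloor$.

\subsection{Proof Overview}

The stream lists signs $X_1,\ldots,X_m$, then pointers $Y_1,\ldots,Y_m$, then
an index $Z$, and its diversity index reveals $X_{Y_Z}$. A memory state of $s$
bits can select only one of $2^s$ tests fixed in advance. By the maximal
inequality (Lemma~\ref{lem:max}), even the best of these has expected
correlation $O(\sqrt{s/m})$ with $m$ independent variables. Applied to $Y$,
this says that $Y_Z$ is still nearly uniform after the first pass. Applied to
$X$, it says that the sign at a uniform position cannot be predicted.

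\subsection{The Hard Distribution}

The items are $\mathsf a(j,x)$, $\mathsf b(q,j)$ and $\mathsf c(z)$, where
$j,q,z\in[m]$ and $x\in\{-1,+1\}$. Each item has similarity $1$ to itself. Two
different items have similarity $1$ in the following cases, and $0$ otherwise:
\begin{itemize}
\item $\mathsf a(j,-1)$ and $\mathsf b(q,j)$, for all $j$ and $q$;
\item $\mathsf c(z)$ and any $\mathsf a$-item;
\item $\mathsf c(z)$ and $\mathsf b(q,j)$, whenever $q\ne z$.
\end{itemize}
Draw $X\in\{-1,+1\}^m$, $Y\in[m]^m$ and $Z\in[m]$ uniformly and independently.
The stream has three blocks:
\[
\mathsf a(1,X_1),\ldots,\mathsf a(m,X_m);\qquad
\mathsf b(1,Y_1),\ldots,\mathsf b(m,Y_m);\qquad
n-2m\text{ copies of }\mathsf c(Z).
\]
Call node $m+Z$, which carries $\mathsf b(Z,Y_Z)$, the \emph{special node}. Its
degree is $1$ if $X_{Y_Z}=+1$ and $2$ if $X_{Y_Z}=-1$. Each of the other $n-1$
nodes is adjacent to the whole third block, so its degree lies in $[0.98n,n]$.
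Hence
\begin{equation}
\label{eq:gap}
\DI\in[1.99,\,2.03]\ \text{ if }X_{Y_Z}=+1,
\qquad
\DI\in[1.49,\,1.53]\ \text{ if }X_{Y_Z}=-1.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lb}}

\begin{lemma}
\label{lem:corr}
Run a two-pass algorithm with $s$ bits of memory on this stream, and let
$G\in\{-1,+1\}$ be a function of its output and of $Z$. Then
$\E[G\,X_{Y_Z}]\le4\sqrt{s/m}$.
\end{lemma}

\begin{proof}
It suffices to prove the bound for each fixing of the algorithm's random bits.
Let $A$ and $B$ be the memory states after the first and second blocks of
Pass~1, and let $A'$ be the state after the first block of Pass~2. Then $A$ is
determined by $X$, $B$ by $(A,Y)$, and $A'$ by $(B,Z,X)$. Moreover,
$G=g(A',Y,Z)$ for a fixed function $g$ with values in $\{-1,+1\}$.

For states $\alpha,\beta$, let $S(\alpha,\beta)$ be the set of $y\in[m]^m$
whose block takes the algorithm from $\alpha$ to $\beta$ in Pass~1. With $y$
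uniform in $S(\alpha,\beta)$, define for each state $\alpha'$ and all
$z,j\in[m]$
\[
\nu_z^{\alpha\beta}(j)=\Pr[y_z=j],
\qquad
f_z^{\alpha\beta\alpha'}(j)=\E\bigl[g(\alpha',y,z)\mid y_z=j\bigr]\in[-1,1],
\]
and set undefined values to $0$. These tables depend on the algorithm alone.

Given $(X,B,Z)$, the states $A$ and $A'$ are fixed and $Y$ is uniform in
$S(A,B)$. Therefore
\begin{align}
\E[G\,X_{Y_Z}\mid X,B,Z]
&=\sum_{j}\nu_Z^{AB}(j)\,f_Z^{ABA'}(j)\,X_j\nonumber\\
&\le\frac1m\sum_{j}f_Z^{ABA'}(j)\,X_j
+\sum_{j}\Bigl|\nu_Z^{AB}(j)-\frac1m\Bigr|.
\label{eq:split}
\end{align}
We bound the expectation of each of the two terms.

For the first term, condition on $Z$. The signs $X_j$ remain independent with
mean zero, and $f_Z^{ABA'}$ is one of at most $2^{3s}$ fixed vectors. By
Lemma~\ref{lem:max}, the expectation is at most $\sqrt{6s\ln2/m}$.

For the second term, let $h_z^{\alpha\beta}(j)$ be the sign of
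$\nu_z^{\alpha\beta}(j)-1/m$, and let $\bar h_z^{\alpha\beta}$ be its average
over $j\in[m]$. For every $z$,
\[
\sum_j\Bigl|\nu_z^{AB}(j)-\frac1m\Bigr|
=\E\bigl[h_z^{AB}(Y_z)-\bar h_z^{AB}\bigm|X,B\bigr].
\]
As $Z$ is uniform and independent of $(X,Y)$, the second term has the same
expectation as
\[
\frac1m\sum_{z}\bigl(h_z^{AB}(Y_z)-\bar h_z^{AB}\bigr).
\]
Condition on $X$, which fixes $A$. The pointers $Y_z$ remain independent and
uniform, and $(h_1^{AB},\ldots,h_m^{AB})$ is one of at most $2^s$ fixed tuples.
By Lemma~\ref{lem:max}, the expectation is at most $\sqrt{2s\ln2/m}$.

The two bounds for~\eqref{eq:split} sum to at most $4\sqrt{s/m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $G=+1$ if the estimate exceeds $1.75$, and $G=-1$ otherwise. Since
$1.1\cdot1.53<1.75<0.9\cdot1.99$, it follows from~\eqref{eq:gap} that
$G=X_{Y_Z}$ with probability at least $0.51$. Thus $\E[G\,X_{Y_Z}]\ge0.02$, and
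Lemma~\ref{lem:corr} gives $s\ge m/40000$.
\end{proof}

\section{Perfect $L_{\DI}$-Sampling}
\label{sec:di}

From now on, $c>0$ is fixed and $\lambda=(c+3)\ln n$. Since $n\ge2$,
\begin{equation}
\label{eq:budget}
(2n+3)\,e^{-\lambda}\le n^{-c}.
\end{equation}

\subsection{A Three-Pass Sampler}

\head{The witness set.}
Both samplers begin with rough degree estimates. Given a threshold
$\Delta\ge1$, store in Pass~1 an array $W$ of $w\ge16\lambda n/\Delta$
independent uniform nodes. After that pass, the estimate
\[
\wt d_j=\frac nw\sum_{i\in[w]}\simi(\sigma_{W[i]},\sigma_j)
\]
can be computed for any stored or arriving node $j$. Call $j$ \emph{high} if
$\wt d_j\ge\Delta$ and \emph{low} otherwise. Let $\cE$ be the event that
\[
d_j/2\le\wt d_j\le2d_j\ \text{ for all high }j,
\qquad\text{and}\qquad
d_j\le2\Delta\ \text{ for all low }j.
\]

\begin{lemma}
\label{lem:witness}
The event $\cE$ fails with probability at most $2ne^{-\lambda}$.
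\end{lemma}

\begin{proof}
The quantity $w\wt d_j/n$ is a sum of independent $[0,1]$ variables with total
mean $wd_j/n$, and $w\Delta/(2n)\ge8\lambda$. Apply Lemma~\ref{lem:chernoff}.
If $d_j\ge\Delta/2$, then $\wt d_j\in[d_j/2,2d_j]$ except with probability
$2e^{-\lambda}$. If $d_j<\Delta/2$, then $\wt d_j<\Delta$ except with
probability $e^{-\lambda}$. In both cases the conclusion implies the condition
that $\cE$ places on $j$. Now take a union bound over $j$.
\end{proof}

\head{The algorithm and intuition.}
Take $\Delta=\sqrt n$ and $w=\lceil16\lambda\sqrt n\rceil$. Give node $j$ the
weight $g_j=1$ if it is low and $g_j=2/\sqrt n$ if it is high. On $\cE$, this
weight overestimates $1/d_j$ by a factor of at most $2\sqrt n$, which rejection
sampling can afford.
\begin{enumerate}
\item In Pass~1, store $W$.
\item In Pass~2, draw $w$ independent nodes with probabilities proportional to
$g_j$, by reservoir sampling.
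\item In Pass~3, compute the degrees of these nodes. Accept each sample $j$
independently with probability $\min\{1,1/(g_jd_j)\}$. Output the first
accepted sample, or node $1$ if there is none.
\end{enumerate}

\begin{theorem}
\label{thm:di}
For any similarity function and any fixed $c>0$, this algorithm is an
$n^{-c}$-perfect $L_{\DI}$-sampler with three passes and
$O_c(\sqrt n\log n)$ words of space.
\end{theorem}

\begin{proof}
The space is $O(w)$. Fix a $W$ for which $\cE$ holds. Low nodes then have
degrees in $[1,2\sqrt n]$ and high nodes have degrees in $[\sqrt n/2,n]$, so
$1\le g_jd_j\le2\sqrt n$ for all $j$. A given sample equals $j$ and is accepted
with probability proportional to $g_j/(g_jd_j)=1/d_j$. The first accepted
sample, given that one exists, therefore has exactly the target distribution.
None exists with probability at most $(1-1/(2\sqrt n))^w\le e^{-\lambda}$.
Together with Lemma~\ref{lem:witness}, this bounds the total variation error by
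$(2n+1)e^{-\lambda}\le n^{-c}$.
\end{proof}

\subsection{A Linear Lower Bound for Two-Pass Sampling}

\begin{theorem}
\label{thm:di-lb}
Suppose that a two-pass algorithm fails with probability at most $0.49$ and,
given that it does not fail, outputs a node within total variation distance
$0.01$ of the $L_{\DI}$ distribution. Then it uses $\Omega(n)$ bits.
\end{theorem}

\begin{proof}
Run seven independent copies on the stream of Section~\ref{sec:lb} and keep the
first successful output. As $0.49^7<0.01$, the result is within distance $0.02$
of the target. Let $G=+1$ if it is the special node, and $G=-1$ otherwise.
By~\eqref{eq:gap}, the target probability of that node is at least
$1/2.03>0.49$ when $X_{Y_Z}=+1$, and at most $0.5/1.49<0.34$ when $X_{Y_Z}=-1$.
Since $X_{Y_Z}$ is a uniform sign,
\[
\E[G\,X_{Y_Z}]=\Pr[G=1\mid X_{Y_Z}=1]-\Pr[G=1\mid X_{Y_Z}=-1]
\ge0.47-0.36=0.11.
\]
By Lemma~\ref{lem:corr}, the seven copies together use $\Omega(n)$ bits.
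\end{proof}

\section{Perfect $L_{M_p}$-Sampling in Two Passes}
\label{sec:mp}

Fix a real $p>0$ and let $k=\lceil p\rceil$.

\subsection{Background and Technical Overview}

Two passes are enough to draw nodes with probabilities proportional to $D_j^p$,
where $D_j$ is within a factor of two of $d_j$. What remains is to reweight by
$(d_j/D_j)^p$, although the degree of a high node is never learned. A spare
uniform node from Pass~1 does give one flip of a coin whose bias $r_j$ is
exactly proportional to $d_j/D_j$. This bias is polynomially small, however,
and for $p>1$ accepting with probability $r_j^p$ would consume too many flips.
Zhang~\cite{Zha26} pools many stored nodes into a coin of constant bias, and
then invokes~\cite{NP05} to undo the nonlinearity caused by pooling.

We avoid rescaling the coins by using only their ratios. A current
\emph{champion} $u$ meets a fresh \emph{challenger} $v$, which takes its place
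with probability
\[
\Bigl(\frac{r_v}{r_u+r_v}\Bigr)^p.
\]
This probability is at least a constant, however small the biases are. It is
$r_v^p$ times a symmetric function of $u$ and $v$, which is exactly what is
needed to reweight by $r^p$. It can also be realized by racing the two coins.

\subsection{Reweighting by a Tournament}

\head{The duel.}
Let the champion $u$ and the challenger $v$ own coins that show heads with
probabilities $r_u,r_v>0$. Repeatedly pick one of the two players uniformly at
random and flip that player's coin, awarding the player a point for heads. Stop
when the challenger has $k$ points. If the champion then has $F$ points,
declare the challenger the winner with probability
\[
\frac{(k-p)_F}{(k)_F},
\qquad\text{where }(a)_f=a(a+1)\cdots(a+f-1)\text{ and }(a)_0=1.
\]
This number lies in $[0,1]$ because $0\le k-p<k$.

\begin{lemma}
\label{lem:duel}
The challenger wins with probability $q^p$, where $q=r_v/(r_u+r_v)$.
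\end{lemma}

\begin{proof}
Each point goes to the challenger independently with probability $q$, so $F$ is
negative binomial: $\Pr[F=f]=\frac{(k)_f}{f!}\,q^k(1-q)^f$. By the binomial
series $\sum_{f\ge0}\frac{(a)_f}{f!}x^f=(1-x)^{-a}$ for $|x|<1$, the winning
probability is
\[
q^k\sum_{f\ge0}\frac{(k-p)_f}{f!}\,(1-q)^f=q^k\,q^{-(k-p)}=q^p.\qedhere
\]
\end{proof}

\head{The tournament.}
Given candidates $v_0,\ldots,v_K$, make $v_0$ the champion and let
$v_1,\ldots,v_K$ challenge in turn. The winner of each duel is the champion in
the next. The two players in a duel keep separate scores even if they are the
same node.

\begin{lemma}
\label{lem:tournament}
Let $v_0,\ldots,v_K$ be independent samples from a distribution $\mu$ on $[n]$,
and suppose that every bias $r_j$ lies in $[\rho,4\rho]$ for some $\rho>0$. Let
$\pi$ be the distribution with $\pi(j)$ proportional to $\mu(j)r_j^p$.
\begin{enumerate}
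\item[(a)] The final champion is within total variation distance $e^{-K/5^p}$
of $\pi$.
\item[(b)] For any integer $t\ge16kK/\rho$, the players' coins are flipped more
than $t$ times in total with probability at most $e^{-K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The champions form a Markov chain; let $Q$ be its transition matrix. By
Lemma~\ref{lem:duel}, for $u\ne v$,
\[
\mu(u)r_u^p\,Q(u,v)=\mu(u)\mu(v)\Bigl(\frac{r_ur_v}{r_u+r_v}\Bigr)^p.
\]
This is symmetric in $u$ and $v$, so $\pi$ is stationary. Every challenger wins
with probability at least $5^{-p}$, so $Q(u,v)\ge5^{-p}\mu(v)$ for all $u,v$.
We can thus couple the chain with a copy started from $\pi$ so that at each
step, with probability $5^{-p}$, both move to a common sample from $\mu$ and
agree from then on. After $K$ steps they differ with probability at most
$(1-5^{-p})^K\le e^{-K/5^p}$.

(b) Imagine that the tournament continues forever. Its first $K$ duels are over
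once the challengers have scored $kK$ points in total. Whatever has happened so
far, the next flip gives the current challenger a point with probability at
least $\rho/2$. The number of such points in $t$ flips therefore stochastically
dominates a binomial variable with mean $t\rho/2\ge8kK$. By
Lemma~\ref{lem:chernoff}, it is below $kK$ with probability at most $e^{-kK}$.
\end{proof}

\subsection{The Two-Pass Algorithm}

\head{The algorithm.}
Set
\[
\Delta=n^{1/(p+1)},\qquad
\rho=\frac{\Delta}{2n}=\frac1{2\Delta^p},\qquad
K=\lceil5^p\lambda\rceil,\qquad
t=\lceil16kK/\rho\rceil.
\]
Pass~1 stores three arrays of $t$ independent uniform nodes: the witness set
$W$, an array $C$ of candidate slots, and a pool $P$ for coin flips. Since
$t\ge16\lambda n/\Delta$, Lemma~\ref{lem:witness} applies to $W$. Define
\[
D_j=\begin{cases}
\wt d_j&\text{if $j$ is high},\\
\min\{d_j,\Delta\}&\text{if $j$ is low},
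\end{cases}
\qquad\qquad
r_j=\frac{\Delta}{n}\cdot\frac{d_j}{D_j}.
\]
The algorithm will know the exact degree of each low candidate, and hence $D_j$
for every candidate $j$. If the $\ell$-th flip of the tournament belongs to
node $j$, it is made to show heads with probability
\begin{equation}
\label{eq:coin}
\frac{\Delta}{D_j}\,\simi(\sigma_{P[\ell]},\sigma_j)\ \text{ if $j$ is high},
\qquad\qquad
\frac{\max\{d_j,\Delta\}}{n}\ \text{ if $j$ is low}.
\end{equation}
Both numbers lie in $[0,1]$. The first has mean $r_j$ over the fresh uniform
node $P[\ell]$, and the second equals $r_j$. Algorithm~\ref{alg:mp} gives the
whole procedure.

\begin{algorithm}[ht]
\caption{$L_{M_p}$-sampling by a tournament}
\label{alg:mp}
\DontPrintSemicolon
\tcp{Pass 1}
fill $W[1..t]$, $C[1..t]$ and $P[1..t]$ with independent uniform nodes\;
\tcp{Pass 2}
$B\gets n\Delta^p$; give each slot of $C$ a degree counter, initially $0$\;
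\ForEach{arriving node $j$}{
  add $\simi(\sigma_j,\sigma_{C[i]})$ to the counter of each slot $i$ not yet
  overwritten\;
  \If{$j$ is high}{
    $B\gets B+D_j^p$\;
    overwrite each slot of $C$ by $j$, independently with probability
    $D_j^p/B$\;
  }
}
\tcp{Output}
\ForEach{slot that was never overwritten, holding a node $j$}{
  if $j$ is low, keep it with probability $(D_j/\Delta)^p$; in all other cases
  empty the slot\;
}
run the tournament on the first $K+1$ nonempty slots, using the
coins~\eqref{eq:coin}\;
output the final champion; if there are too few candidates, or a $(t+1)$-st
flip is requested, output node $1$ instead\;
\end{algorithm}

\head{The analysis.}
Let $S=\sum_jD_j^p$ and $\mu(j)=D_j^p/S$. For a given stream, these depend only
on $W$.

\begin{lemma}
\label{lem:candidates}
Given $W$, the final slots are independent. Each is nonempty with probability
at least $\rho$, and conditioned on this its content has distribution $\mu$.
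\end{lemma}

\begin{proof}
The slots use independent randomness. Let $B$ denote its final value. Each slot
is a weighted reservoir (Appendix~\ref{sec:prelim}) whose initial occupant has
weight $n\Delta^p$. It therefore ends with a given high node $j$ with
probability $D_j^p/B$, and with a given low node $j$ with probability
\[
\frac{n\Delta^p}{B}\cdot\frac1n\cdot\Bigl(\frac{D_j}{\Delta}\Bigr)^p
=\frac{D_j^p}{B}.
\]
So it is nonempty with probability $S/B$, and its content then follows $\mu$.
Every $D_j$ is at least $1$, so $S\ge n$ and
$B\le n\Delta^p+S\le2\Delta^pS=S/\rho$.
\end{proof}

\begin{theorem}
\label{thm:mp}
For any similarity function and any fixed $p,c>0$, Algorithm~\ref{alg:mp} is an
$n^{-c}$-perfect $L_{M_p}$-sampler with two passes and
$O_{p,c}(n^{1-1/(p+1)}\log n)$ words of space.
\end{theorem}

\begin{proof}
The space is $O(t)=O_{p,c}(\Delta^p\log n)$ words, and
$\Delta^p=n^{1-1/(p+1)}$.

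Fix a $W$ for which $\cE$ holds. Then $d_j/D_j\in[1/2,2]$ for every node, high
or low, so $r_j\in[\rho,4\rho]$. Moreover,
\[
\mu(j)\,r_j^p=\frac{(\Delta/n)^p}{S}\;d_j^p,
\]
so the distribution $\pi$ of Lemma~\ref{lem:tournament} is exactly the
$L_{M_p}$ distribution.

By Lemma~\ref{lem:candidates}, the number of nonempty slots is binomial with
mean at least $t\rho\ge8K$. By Lemma~\ref{lem:chernoff}, it exceeds $K$ except
with probability $e^{-K}\le e^{-\lambda}$. Conditioned on this, the $K+1$
candidates are independent samples from $\mu$, and they are independent of $P$.

Extend $P$, for the analysis only, to an infinite sequence of independent
uniform nodes. Given the past, each flip for node $j$ then shows heads with
probability $r_j$, so Lemma~\ref{lem:tournament} applies. By part~(a), the
final champion is within distance $e^{-\lambda}$ of $\pi$. By part~(b), the
algorithm outputs this champion except with probability $e^{-\lambda}$.

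Adding these three errors to the probability that $\cE$ fails gives a total
variation distance of at most $(2n+3)e^{-\lambda}$, which is at most $n^{-c}$
by~\eqref{eq:budget}.
\end{proof}

\appendix

\section{Preliminaries}
\label{sec:prelim}

\head{Reservoir sampling.}
Let items arrive with positive weights $g_1,\ldots,g_N$, and put
$T_j=g_1+\cdots+g_j$. Keep one slot, and let item $j$ overwrite it with
probability $g_j/T_j$. The slot ends with item $j$ with probability
$\frac{g_j}{T_j}\prod_{i>j}\frac{T_{i-1}}{T_i}=g_j/T_N$. Equal weights give a
uniform sample.

\head{Probabilistic tools.}
We use two standard inequalities.

\begin{lemma}[Chernoff bounds]
\label{lem:chernoff}
Let $T$ be a sum of independent $[0,1]$-valued random variables. If
$\E[T]\le M$, then $\Pr[T\ge2M]\le e^{-M/3}$. If $\E[T]\ge M$, then
$\Pr[T\le M/2]\le e^{-M/8}$.
\end{lemma}

\begin{lemma}[Maximal inequality]
\label{lem:max}
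Let $V_1,\ldots,V_m$ be independent, and let $\mathcal F$ be a fixed family of
at most $N$ tuples $f=(f_1,\ldots,f_m)$ of functions with values in $[-1,1]$.
Then
\[
\E\Bigl[\max_{f\in\mathcal F}\ \frac1m\sum_{i\in[m]}
\bigl(f_i(V_i)-\E[f_i(V_i)]\bigr)\Bigr]\le\sqrt{\frac{2\ln N}{m}}.
\]
\end{lemma}

\begin{proof}
Write $T_f$ for the sum, and let $\theta>0$. Hoeffding's lemma~\cite{Hoe63}
states that $\E[e^{\theta(U-\E U)}]\le e^{\theta^2/2}$ for any random variable
$U\in[-1,1]$. By Jensen's inequality and independence,
\[
\exp\bigl(\theta\,\E[\max_fT_f]\bigr)\le\sum_f\E[e^{\theta T_f}]
\le Ne^{\theta^2m/2}.
\]
Hence $\E[\max_fT_f]\le(\ln N)/\theta+\theta m/2$, and the infimum of the right
side over $\theta$ is $\sqrt{2m\ln N}$.
\end{proof}

\end{document}
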